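\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\lra}{\longrightarrow}

\title{\bf The minus part of the equivariant Tamagawa number conjecture via one auxiliary prime}
\author{Claude}
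\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract.}
Consider a CM field $K$ that is finite and abelian over a totally real field $F$. Dasgupta, Kakde, and Silliman proved the minus part of the equivariant Tamagawa number conjecture for the Tate motive of $K/F$, with coefficients in $\Z$. We give a short proof of their theorem, the prime $2$ included. As in their work, the arithmetic input is the strong form of the Brumer--Stark conjecture. For each $p$ we apply it after adjoining one real cyclotomic field of prime conductor, and the result follows from a single congruence. The deduction uses no Euler systems, no Iwasawa theory, and no passage to a limit over number fields.
}

\tableofcontents

\section{Introduction}

Fix a totally real field $F$. In this note a \emph{CM extension} is a CM field $H$ that is finite and abelian over $F$. We put $G_H=\Gal(H/F)$, write $c\in G_H$ for complex conjugation, and set
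\[ \Z[G_H]_-=\Z[G_H]/(1+c). \]
A subscript $-$ on a module or map means base change to this ring, and a subscript $p$ means tensor product with $\Z_p$. For $E\subset H$, the projection of group rings is denoted $\red_{H/E}$. Let $S(H)=S_\infty\cup S_{\ram}(H/F)$ consist of the real places of $F$ and the primes that ramify in $H$.

Fix a CM extension $K$ and a finite set $T$ of primes of $F$ disjoint from $S(K)$. Assume that $T$ contains either two primes with distinct residue characteristics or a prime whose residue characteristic exceeds $[F:\Q]+1$. All CM extensions below are required to be unramified at $T$. In such a field, the only root of unity congruent to $1$ at all primes above $T$ is $1$.

For a finite prime $v$ of $F$, let $I_v\subset G_H$ be the inertia group, $e_v\in\Q[G_H]$ its idempotent, and $\sigma_v\in G_H/I_v$ the arithmetic Frobenius. By the Siegel--Klingen theorem there is an element $\Theta(H)\in\Q[G_H]_-$ with $\chi(\Theta(H))=L(\chi^{-1},0)$ for every odd character $\chi$, where the $L$-function is primitive. It is a unit, because the functional equation shows that these values are nonzero. For disjoint finite sets of places $\Sigma\supset S_\infty$ and $\Sigma'$, the Stickelberger element is
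\begin{equation}\label{e:theta}
\Theta_{\Sigma,\Sigma'}(H)=\Theta(H)\prod_{v\in\Sigma\setminus S_\infty}(1-e_v\sigma_v^{-1})\prod_{v\in\Sigma'}(1-\N v\,e_v\sigma_v^{-1}).
\end{equation}
The factors indexed by $\Sigma'$ are units of $\Q[G_H]$. Those indexed by $\Sigma$ need not be.

On the algebraic side, a sufficiently large set $S'\supset S(K)$ determines a map
\[ f_{S(K)}^T(K)\colon V_{S'}^T(K)\lra B_{S'}(K) \]
from a projective $\Z[G_K]$-module of rank $\#S'-1$ to a free module of that rank. Its cokernel is the Ritter--Weiss module. For a subfield $E$, the modules $V_{S'}^T(E)$ and $B_{S'}(E)$ are the $\Gal(K/E)$-coinvariants of those for $K$, so bases over $K$ induce bases over $E$. The definitions are recalled in \S\ref{s:rw}. We prove the minus part of the equivariant Tamagawa number conjecture (the $\mathrm{ETNC}^-$) in the following form. It is due to Kurihara \cite[Conjecture 3.4]{kurihara} and is the main theorem of \cite{dks}.

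\begin{theorem}\label{t:main}
The $\Z[G_K]_-$-module $V_{S'}^T(K)_-$ is free of rank $\#S'-1$. For any bases of $V_{S'}^T(K)_-$ and $B_{S'}(K)_-$ there is a unit $y_K\in(\Z[G_K]_-)^\times$ such that, in the induced bases,
\[ \det\bigl(f_{S(E)}^T(E)_-\bigr)=\red_{K/E}(y_K)\,\Theta_{S(E),T}(E)\quad\text{in }\Z[G_E]_- \]
for every CM field $E$ with $F\subset E\subset K$.
\end{theorem}

\subsection{Consequences}

Theorem~\ref{t:main} is equivalent to the minus part of the Leading Term Conjecture of Burns, Kurihara, and Sano \cite{bks}; see \cite[Proposition 3.5]{kurihara} and \cite[\S5.2]{dks}. It therefore implies the minus parts of the conjectures of Rubin, of Gross, and of Mazur--Rubin and Sano. We refer to \cite[\S5]{dks} for these applications, to which we add nothing.

\subsection{Prior work}

Dasgupta and Kakde \cite{dk} proved a strong form of the Brumer--Stark conjecture for odd $p$, and Dasgupta, Kakde, Silliman, and Wang \cite{dksw} extended it to $p=2$. This is Theorem~\ref{t:bs} below. It is the deep input here, as it is in the proofs that we now list, and we do not reprove it. Nickel \cite{nickel} and Atsuta and Kataoka \cite{ak} built on \cite{dk} to obtain the $p$-part of the $\mathrm{ETNC}^-$ for odd $p$ under additional hypotheses. The first unconditional proof over $\Z[1/2]$ is that of Bullach, Burns, Daoud, and Seo \cite{bbds}, through their theory of Euler limits. Gambheera and Popescu \cite{gp} gave another proof over $\Z[1/2]$. They establish a main conjecture for Ritter--Weiss modules in the cyclotomic tower, and then use co-descent and Taylor--Wiles primes.

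The proof over $\Z$ in \cite{dks} is the closest to ours. It constructs a norm compatible family, extends it coherently to infinitely many auxiliary fields, and removes the Euler factors above $p$ one at a time. Each step of this induction uses the Grunwald--Wang theorem and a compactness argument. A second induction gives the freeness of $V_{S'}^T(K)_-$. None of these steps is needed below.

Several ingredients are borrowed. The idea of avoiding trivial zeroes with an auxiliary cyclotomic field, in which the Frobenius at $p$ has large order, is due to Wiles \cite{wiles}; see also \cite{greither} and \cite{ak}. The divisibility that it produces is also the mechanism of \cite[\S3.2]{dks}. Our linear forms $\lambda_v$ are rational multiples of ones in \cite[\S4.1]{dks}, and freeness is deduced from the triviality of a determinant both there and in \cite[\S2.3]{gp}. Lemma~\ref{l:local} is a version of the local computation in \cite[\S4.2]{dks}, for which we give a shorter proof; compare \cite[Proposition 3.1]{ak}. The new point is the direct comparison of two units in \S\ref{s:proof}, which deals with all the primes above $p$ at once.

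\subsection{Removing the smoothing and depletion sets}

Fix a prime $p$ and put $R_H=\Z_p[G_H]_-$. The result that we quote is the following.

\begin{theorem}[{\cite[Theorem 3.3]{dk}, \cite[Theorem 1.2]{dksw}}]\label{t:bs}
Let $H$ be a CM extension, and put
\[ \Sigma=S_\infty\cup\{v\in S_{\ram}(H/F): v\mid p\},\qquad \Sigma'=T\cup\{v\in S_{\ram}(H/F): v\nmid p\}. \]
Then the Ritter--Weiss module $\nabla_\Sigma^{\Sigma'}(H)$ satisfies
\[ \Fitt_{R_H}\bigl(\nabla_\Sigma^{\Sigma'}(H)_{p,-}\bigr)=\Theta_{\Sigma,\Sigma'}(H)R_H. \]
\end{theorem}

Theorems~\ref{t:main} and~\ref{t:bs} both compare a determinant with a Stickelberger element. In \S\ref{s:det} we strip the Euler factors indexed by the depletion set from both sides, and then take the ratio. This gives a cyclic $R_H$-module
\[ \fa_p(H)\subset\Q_p[G_H]_-, \]
which is compatible with passage to subfields. Its definition involves an auxiliary set $S'$ and a smoothing set $\Sigma'$. The following two lemmas are proved in \S\ref{s:red}.

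\begin{lemma}\label{l:global}
If $\fa_p(K)=R_K$ for every prime $p$, then Theorem~\ref{t:main} holds.
\end{lemma}

\begin{lemma}\label{l:indep}
The module $\fa_p(H)$ does not depend on the choice of $S'$ and $\Sigma'$.
\end{lemma}

What remains is the following statement, which we prove in \S\ref{s:aux}.

\begin{theorem}\label{t:p}
For every prime $p$ we have $\fa_p(K)=R_K$.
\end{theorem}

\subsection{Trivial zeroes}

Theorem~\ref{t:bs} shows that a generator of $\fa_p(K)$ agrees with a unit of $R_K$ at each odd character that does not kill $\Theta_{\Sigma,\Sigma'}(K)$. At any other odd character $\chi$, it gives no information. One can instead apply it to the field $E$ cut out by $\chi$, where the trivial zero disappears. This yields a second unit, and the difficulty is to relate the two.

To do so, we adjoin a suitable totally real field $L$, unramified at $p$, and compare the units attached to $KL$ and $EL$. They agree at almost all twists of $\chi$ by characters of $\Gal(L/\Q)$. Since both are integral, they are congruent at $\chi$ itself modulo a large power of $p$. A congruence is enough, because $R_K^\times$ is open in $\Q_p[G_K]_-$.

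\section{Definitions and functorial properties}

In this section $H$ is a CM extension and $G=G_H$.

\subsection{Ritter--Weiss modules}\label{s:rw}

We recall the construction of Ritter and Weiss \cite{rw}, following \cite[Appendix A]{dk} with the normalizations of \cite[\S2.1]{kurihara}.

\begin{definition}
An \emph{auxiliary pair} for $H$ is a pair $(S',\Sigma')$ of disjoint finite sets of places of $F$ such that:
\begin{itemize}
\item $S_\infty\subset S'$, $\ T\subset\Sigma'$, and $S_{\ram}(H/F)\subset S'\cup\Sigma'$;
\item the $(S',\Sigma')$-class group $\Cl_{S'}^{\Sigma'}(H)$ is trivial;
\item $G$ is the union of the decomposition groups of the places in $S'$.
\end{itemize}
It is a \emph{$p$-pair} if moreover no prime of $\Sigma'\setminus T$ lies above $p$.
\end{definition}

Any finite set of finite primes $\Sigma'\supset T$ belongs to an auxiliary pair, by the finiteness of ray class groups and the Chebotarev density theorem. The set $S'$ in Theorem~\ref{t:main} is any set for which $(S',T)$ is an auxiliary pair for $K$.

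Fix maps from the local Weil groups of $F$ to its global Weil group, as in \cite[\S1]{tate}. For each place $v$ of $F$ this singles out a place $w$ of $H$, compatibly as $H$ varies. Let $G_w\subset G$ be the decomposition group and write $\Ind=\Z[G]\otimes_{\Z[G_w]}(\,\cdot\,)$. The relative Weil group $\cW=W_{H_w/F_v}$ is an extension of $G_w$ by $H_w^\times$. With $\Delta\cW$ the augmentation ideal of $\Z[\cW]$, put
\[ V_w=\Z[G_w]\otimes_{\Z[\cW]}\Delta\cW,\qquad dg=1\otimes(g-1). \]
Thus $d\colon\cW\to V_w$ is the universal crossed homomorphism from $\cW$ to a $G_w$-module. It embeds $H_w^\times$ in $V_w$, and hence, for finite $w$, the units $\cO_w^\times$ and the $1$-units $U_w^1$. The same construction applied to $W_{H/F}$ gives a $G$-module $\mathfrak{O}$ containing the id\`ele class group. The maps from local to global Weil groups induce
\[ \theta\colon\prod_{v\in S'}\Ind V_w\times\prod_{v\in\Sigma'}\Ind U_w^1\times\prod_{v\notin S'\cup\Sigma'}\Ind\cO_w^\times\lra\mathfrak{O}, \]
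and $V_{S'}^{\Sigma'}(H)$ is the kernel of $\theta$. We use three standard facts from \cite[Appendices A and B.1]{dk}.
\begin{enumerate}
\item[(V1)] The map $\theta$ is surjective.
\item[(V2)] The module $V_{S'}^T(H)$ is projective over $\Z[G]$ of constant rank $\#S'-1$. For a $p$-pair, $V_{S'}^{\Sigma'}(H)_p$ is free over $\Z_p[G]$ of rank $\#S'-1$.
\item[(V3)] An auxiliary pair $(S',T)$ for $H$ is also one for each CM extension $E\subset H$. The projections of Weil groups induce an isomorphism
\[ V_{S'}^T(H)\otimes_{\Z[G_H]}\Z[G_E]\cong V_{S'}^T(E). \]
\end{enumerate}
The last isomorphism is the one used in the statement of Theorem~\ref{t:main}.

There are $G$-linear maps
\[ r_v\colon\Ind V_w\lra\Z[G],\qquad s_v\colon\Ind V_w\lra\Z[G/I_v], \]
the second defined for finite $v$ only. The first sends $dg$ to $g-1$. The second sends $dg$ to $0$ if $g$ lies in inertia, and to $\sigma_v$ if $g$ is a lift of Frobenius. For finite $v$, both vanish on $\Ind\cO_w^\times$, and checking on these generators gives
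\begin{equation}\label{e:rs}
r_v=(1-\sigma_v^{-1})s_v\quad\text{in }\Z[G/I_v].
\end{equation}
When $v$ is unramified in $H$, the map $s_v$ induces an isomorphism $\Ind(V_w/\cO_w^\times)\cong\Z[G]$. For $v\in S'$ we also regard $r_v$ and $s_v$ as maps on $V_{S'}^{\Sigma'}(H)$, through its component at $v$.

Choose a real place $\infty$ of $F$. The free module $B_{S'}(H)$ is a submodule of $\Z[G]^{S'}$, and as in \cite[\S2.1]{dks} it is identified with $\Z[G]^{S'\setminus\{\infty\}}$ by omitting the coordinate at $\infty$. Suppose that $S_\infty\subset\Sigma\subset S'$ and $S_{\ram}(H/F)\subset\Sigma\cup\Sigma'$. Then
\[ f_\Sigma^{\Sigma'}(H)\colon V_{S'}^{\Sigma'}(H)\lra B_{S'}(H)=\Z[G]^{S'\setminus\{\infty\}} \]
is the map whose coordinate at $v$ is $r_v$ for $v\in\Sigma$ and $s_v$ for $v\notin\Sigma$. Its cokernel is $\nabla_\Sigma^{\Sigma'}(H)$.

\subsection{Functorial properties of the determinant}\label{s:det}

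Identify $\Q[G/I_v]$ with $e_v\Q[G]$, and define $\Q[G]$-valued linear forms by
\[ \lambda_v=\begin{cases} r_v & \text{if $v$ is real,}\\ (1-e_v)r_v+e_vs_v & \text{if $v$ is finite.}\end{cases} \]
For finite $v$, equation \eqref{e:rs} gives
\begin{equation}\label{e:rl}
r_v=(1-e_v\sigma_v^{-1})\lambda_v,
\end{equation}
and $\lambda_v=s_v$ if $v$ is unramified. Put $n=\#S'-1$ and fix an ordering of $S'\setminus\{\infty\}$. Define a $\Z[G]$-linear map
\[ \varepsilon_H\colon{\textstyle\bigwedge^n_{\Z[G]}}V_{S'}^{\Sigma'}(H)\lra\Q[G]_-,\qquad
x_1\wedge\dots\wedge x_n\longmapsto\frac{\det\bigl(\lambda_v(x_i)\bigr)_{i,\ v\in S'\setminus\{\infty\}}}{\Theta_{S_\infty,\Sigma'}(H)}. \]
The denominator is a unit of $\Q[G]_-$. The map $\varepsilon_H$ factors through the minus quotient, and we keep the same name for its $\Z_p$-linear extension.

\begin{lemma}\label{l:det}
Let $x=x_1\wedge\dots\wedge x_n$, with the $x_i$ in $V_{S'}^{\Sigma'}(H)$ or in $V_{S'}^{\Sigma'}(H)_p$.
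\begin{enumerate}
\item[\rm(1)] The matrix with rows $f_\Sigma^{\Sigma'}(H)(x_i)$ has determinant $\varepsilon_H(x)\,\Theta_{\Sigma,\Sigma'}(H)$ in the minus quotient.
\item[\rm(2)] Suppose that $\Sigma'=T$, and let $\overline x$ be the image of $x$ over a CM extension $E\subset H$. Then $\varepsilon_E(\overline x)=\red_{H/E}(\varepsilon_H(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e:rl}, this matrix is obtained from $(\lambda_v(x_i))$ by multiplying the column of each finite $v\in\Sigma$ by $1-e_v\sigma_v^{-1}$. By \eqref{e:theta}, the same factors carry $\Theta_{S_\infty,\Sigma'}(H)$ to $\Theta_{\Sigma,\Sigma'}(H)$.

(2) The projections of Weil groups send inertia onto inertia and Frobenius to Frobenius. Hence $r_v$, $s_v$, $e_v$, and $\lambda_v$ are compatible with $\red_{H/E}$. So is $\Theta_{S_\infty,T}$, by the invariance of $L$-functions under inflation.
\end{proof}

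\begin{definition}
For a $p$-pair $(S',\Sigma')$, let
\[ \fa_p(H)=\varepsilon_H\Bigl({\textstyle\bigwedge^n_{\Z_p[G]}}V_{S'}^{\Sigma'}(H)_p\Bigr)\subset\Q_p[G]_-. \]
\end{definition}

By (V2), this is a cyclic $R_H$-module, generated by the value of $\varepsilon_H$ on the exterior product of a basis. Lemma~\ref{l:indep} asserts that all $p$-pairs give the same module. Its proof in \S\ref{s:red2} does not use \S\ref{s:aux}. Taking $\Sigma'=T$, we obtain from (V3) and Lemma~\ref{l:det}(2) that
\begin{equation}\label{e:descent}
\red_{H/E}\bigl(\fa_p(H)\bigr)=\fa_p(E)
\end{equation}
for all CM extensions $E\subset H$.

We will twice use the fact that, over a finite product of local rings such as $R_H$ or $\Z_p[G]$, two generators of a cyclic module differ by a unit. From now on characters take values in $\overline{\Q}_p$, through a fixed embedding of $\overline{\Q}$.

\begin{corollary}\label{c:bs}
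Let $y$ be a generator of $\fa_p(H)$. There is a unit $u\in R_H^\times$ such that $\chi(y)=\chi(u)$ for every odd character $\chi$ of $G$ that is nontrivial on the decomposition group of each prime above $p$ ramified in $H/F$.
\end{corollary}

\begin{proof}
Take $\Sigma$ and $\Sigma'$ as in Theorem~\ref{t:bs}, and compute $\fa_p(H)$ with a $p$-pair $(S',\Sigma')$. By Lemma~\ref{l:det}(1), the Fitting ideal in that theorem is generated by $y\,\Theta_{\Sigma,\Sigma'}(H)$. Hence
\[ y\,\Theta_{\Sigma,\Sigma'}(H)=u\,\Theta_{\Sigma,\Sigma'}(H) \]
for some $u\in R_H^\times$. For $\chi$ as in the statement, none of the factors in \eqref{e:theta} vanishes at $\chi$, so we may cancel.
\end{proof}

\section{The auxiliary prime}\label{s:aux}

We first construct the field $L$, and then prove Theorem~\ref{t:p}.

\subsection{Construction of the auxiliary field}

\begin{lemma}\label{l:prime}
Let $k\ge1$. There is a prime $\ell\ne p$ such that $L=\Q(\mu_\ell)^+$ and $\Gamma=\Gal(L/\Q)$ have the following properties.
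\begin{enumerate}
\item[\rm(1)] The field $KL$ is a CM extension unramified at $T$, and $G_{KL}=G_K\times\Gamma$.
\item[\rm(2)] There is an element $\gamma\in\Gamma$, of order divisible by $p^k$, such that $(1,\gamma)$ lies in the decomposition group in $G_{KL}$ of every prime of $F$ above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=[K:\Q]!$. Choose $m\ge k+\ord_p(2N)$ so large that every prime exceeding $p^m$ is unramified in $K/\Q$ and lies below no prime of $T$. Put $t=p^{p^{m-1}}$, and let $\ell$ be a prime factor of $1+t+\dots+t^{p-1}$. This sum is $1$ modulo $p$, so $\ell\ne p$. We have $t^p\equiv1\pmod\ell$. Also $t\not\equiv1\pmod\ell$, since otherwise the sum would be $p$ modulo $\ell$. Thus $p$ has order exactly $p^m$ modulo $\ell$, and in particular $\ell>p^m$. Now $L/\Q$ is totally ramified at $\ell$ and unramified elsewhere, which gives (1).

Let $\gamma$ be the class of $p^N$ in $\Gamma=(\Z/\ell\Z)^\times/\{\pm1\}$. If $\gamma^j=1$, then $p^m\mid 2Nj$, so $p^k\mid j$. A prime of $K$ above $p$ has norm $p^f$ with $f\mid N$. Its Frobenius in $KL/K$ is $(1,p^f)$, and $(1,\gamma)$ is a power of this element.
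\end{proof}

\subsection{Proof of Theorem~\ref{t:p}}\label{s:proof}

Apply Lemma~\ref{l:prime} with $k=1+\ord_p(\#G_K)$. Let $y$ be a generator of $\fa_p(KL)$, and let $u\in R_{KL}^\times$ be a unit given by Corollary~\ref{c:bs}. Write $y_0$ and $u_0$ for their images under $\red_{KL/K}$. By \eqref{e:descent}, the element $y_0$ generates $\fa_p(K)$, so we must show that $y_0\in R_K^\times$.

Fix an odd character $\chi$ of $G_K$. Let $E\subset K$ be the CM field cut out by $\chi$, and put $\cO=\Z_p[\chi]$. By \eqref{e:descent} again, $\red_{KL/EL}(y)$ generates $\fa_p(EL)$. Applying Corollary~\ref{c:bs} to this generator gives a second unit $u'\in R_{EL}^\times$. Since $L$ is real, we have
\[ R_{KL}=R_K[\Gamma],\qquad R_{EL}=R_E[\Gamma]. \]
Let $a,a'\in\cO[\Gamma]$ be obtained by applying $\chi$ to the coefficients of $u$ and $u'$, respectively.

Let $\psi$ be a character of $\Gamma$. The product $\chi\psi$ is odd. If $\psi(\gamma)\ne1$, then by Lemma~\ref{l:prime}(2) it is nontrivial on the decomposition group in $G_{KL}$ of every prime above $p$. Therefore
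\begin{equation}\label{e:a}
\psi(a)=(\chi\psi)(y)\qquad\text{whenever }\psi(\gamma)\ne1.
\end{equation}
Next, $L$ is unramified at $p$, so a prime above $p$ that ramifies in $EL/F$ already ramifies in $E/F$. At such a prime $\chi$ is ramified, being faithful on $G_E$, while $\psi$ is unramified. Hence $\chi\psi$ is ramified there, and
\begin{equation}\label{e:aprime}
\psi(a')=(\chi\psi)(y)\qquad\text{for every }\psi.
\end{equation}

By \eqref{e:a} and \eqref{e:aprime}, every character of $\Gamma$ kills $(1-\gamma)(a-a')$, so this element is zero. In other words, the coefficients of $a-a'$ are constant on the cosets of $\langle\gamma\rangle$. Their sum is therefore divisible by the order of $\gamma$, and hence by $p^k$. The coefficients of $a$ sum to $\chi(u_0)$. Those of $a'$ sum to $\chi(y_0)$, by \eqref{e:aprime} with $\psi=1$. We have shown that
\begin{equation}\label{e:cong}
\chi(y_0-u_0)\in p^k\,\Z_p[\chi]\qquad\text{for every odd character $\chi$ of $G_K$.}
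\end{equation}

By Fourier inversion, $y_0-u_0$ is the image of the element of $\Q_p[G_K]$ whose coefficient at $g$ is
\[ \frac{1}{\#G_K}\sum_{\chi\text{ odd}}\chi(y_0-u_0)\,\chi(g)^{-1}. \]
These coefficients lie in $p\Z_p$, by \eqref{e:cong} and the choice of $k$. Thus $y_0\in u_0+pR_K$. Since $u_0$ is a unit of $R_K$, so is $y_0$. \qed

\section{Reductions}\label{s:red}

\subsection{Reduction 1: Lemma~\ref{l:global}}\label{s:red1}

Put $R=\Z[G_K]_-$, $V=V_{S'}^T(K)_-$, and $n=\#S'-1$. The image of
\[ \varepsilon_K\colon{\textstyle\bigwedge^n_R}V\lra\Q[G_K]_- \]
is a finitely generated $R$-module. For each $p$, its $\Z_p$-span in $\Q_p[G_K]_-$ is $\fa_p(K)$, which by hypothesis equals $R\otimes\Z_p$. Hence the image is $R$. By (V2) the source is an invertible $R$-module, so $\varepsilon_K$ is an isomorphism onto $R$.

Over a commutative Noetherian ring of dimension one, a finitely generated projective module is determined up to isomorphism by its rank and its determinant \cite[Chapter I, Proposition 3.4]{weibel}. It follows that $V$ is free of rank $n$.

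Let $x_1,\dots,x_n$ be any basis of $V$. Then $y_K=\varepsilon_K(x_1\wedge\dots\wedge x_n)$ generates $R$, so it is a unit. Give $B_{S'}(K)_-$ its standard basis. For a CM field $E$ with $F\subset E\subset K$, the two parts of Lemma~\ref{l:det} yield
\[ \det\bigl(f_{S(E)}^T(E)_-\bigr)=\varepsilon_E(\overline x_1\wedge\dots\wedge\overline x_n)\,\Theta_{S(E),T}(E)=\red_{K/E}(y_K)\,\Theta_{S(E),T}(E). \]
Changing the basis of $B_{S'}(K)_-$ multiplies all these determinants by the images of one unit of $R$, which can be absorbed into $y_K$. \qed

\subsection{Reduction 2: Lemma~\ref{l:indep}}\label{s:red2}

Write $G=G_H$ and $\Lambda=\Z_p[G]$. We begin with a local statement.

\begin{lemma}\label{l:local}
Let $v\nmid p$ be a finite prime and put $q=\N v$. Define
\[ M=\bigl(\Ind(V_w/U_w^1)\bigr)_p,\qquad \varphi=(1-q\,e_v\sigma_v^{-1})\lambda_v\colon M\lra\Q_p[G]. \]
Then $\Fitt_\Lambda(M/\Lambda x)=\varphi(x)\Lambda$ for every $x\in M$.
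\end{lemma}

\begin{proof}
Let $\cG$ be the absolute Galois group of $F_v$, and let $A$ be a finite $\Lambda$-module. A continuous crossed homomorphism $\cG\to A$ is the same thing as one defined on the Weil group of $F_v$. It restricts to a homomorphism on the Weil group of $H_w$, so it factors through $W_{H_w/F_v}$. It vanishes on $U_w^1$, which has pro-order prime to $p$. The universal property of $V_w$ therefore gives
\[ \Hom_\Lambda(M,A)=Z^1(\cG,A). \]
As $M$ is finitely generated, it is determined by these groups. Let $P\subset\cG$ be the wild inertia group, which also has pro-order prime to $p$, and let $\eta\in\Lambda$ be the idempotent of its image in $G$. We treat the two factors of $\Lambda=(1-\eta)\Lambda\times\eta\Lambda$ separately.

If $\eta A=0$, then $H^i(P,A)=0$ for all $i$, and so $H^0(\cG,A)=H^1(\cG,A)=0$. Each crossed homomorphism is then $g\mapsto(g-1)z$ for a unique $z\in A$. This says that $r_v\colon(1-\eta)M\to(1-\eta)\Lambda$ is an isomorphism. On this factor $e_v=0$, so $\varphi=r_v$ and the assertion follows.

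If $\eta A=A$, then $P$ acts trivially on $A$, and every crossed homomorphism factors through $\cG/P$. By Iwasawa's theorem \cite[Theorem 7.5.3]{nsw}, this profinite group is generated by a Frobenius lift $\sigma$ and a generator $\tau$ of tame inertia, with the single relation $\sigma\tau=\tau^q\sigma$. Since $G$ is abelian, $\tau^q=\tau$ in $\eta\Lambda$. Applying $d$ to the relation, we find that $\eta M$ is generated over $\eta\Lambda$ by $d\sigma$ and $d\tau$, with the single relation
\[ (1-\tau)\,d\sigma+(\sigma-\nu)\,d\tau=0,\qquad \nu=1+\tau+\dots+\tau^{q-1}. \]
For $x=\alpha\,d\sigma+\beta\,d\tau$, the Fitting ideal of $\eta M/\Lambda x$ over $\eta\Lambda$ is thus generated by
\[ \det\begin{pmatrix}\alpha&\beta\\ 1-\tau&\sigma-\nu\end{pmatrix}=\alpha(\sigma-\nu)+\beta(\tau-1). \]
We check that this element equals $\varphi(x)$ by applying each character $\chi$ with $\chi(\eta)=1$. If $\chi(\tau)=1$, then $\chi(\nu)=q$, and the value is
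\[ \chi(\alpha)\bigl(\chi(\sigma)-q\bigr)=\bigl(1-q\chi(\sigma)^{-1}\bigr)\chi(s_v(x))=\chi(\varphi(x)). \]
If $\chi(\tau)\ne1$, then $\chi(\tau)^q=\chi(\tau)$ gives $\chi(\nu)=1$, and the value is $\chi(r_v(x))=\chi(\varphi(x))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:indep}]
If $(S',\Sigma')$ is a $p$-pair and $v\notin S'\cup T$, then $(S'\cup\{v\},\Sigma'\setminus\{v\})$ is again a $p$-pair. Any two $p$-pairs can be carried to a common pair $(S'',T)$ by such moves, so it suffices to consider one move.

Let $V$ and $V'$ be the free $\Lambda$-modules attached to the old and the new pair, of ranks $n$ and $n+1$. Let $\varepsilon$ and $\varepsilon'$ be the corresponding maps $\varepsilon_H$. By (V1) and the snake lemma, there is an exact sequence
\[ 0\lra V\lra V'\lra M\lra0. \]
If $v\in\Sigma'$, then $v\nmid p$ and $M$ is the module of Lemma~\ref{l:local}; we take $\varphi$ as in that lemma. If $v\notin\Sigma'$, then $v$ is unramified and $M=(\Ind(V_w/\cO_w^\times))_p$; we take $\varphi=\lambda_v=s_v$, which is an isomorphism onto $\Lambda$. In both cases $\Fitt_\Lambda(M/\Lambda x)=\varphi(x)\Lambda$ for all $x\in M$, and on the minus side
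\[ \frac{\lambda_v(x)}{\Theta_{S_\infty,\Sigma'\setminus\{v\}}(H)}=\frac{\varphi(x)}{\Theta_{S_\infty,\Sigma'}(H)}. \]

No character $\chi$ of $G$ kills the image of $\lambda_v$. To see this, evaluate at $dg$, where $g$ is an inertia element with $\chi(g)\ne1$ if $\chi$ is ramified at $v$, and a Frobenius lift otherwise. Hence $\varphi\otimes\Q_p$ is surjective, and we may choose $x\in M$ such that $\varphi(x)$ is invertible in $\Q_p[G]$. Lift $x$ to $\widetilde x\in V'$.

Let $b$ and $b'$ be the exterior products of bases of $V$ and $V'$. Write $b\wedge\widetilde x=\delta\,b'$ with $\delta\in\Lambda$. Then $\delta$ generates the Fitting ideal of $V'/(V+\Lambda\widetilde x)=M/\Lambda x$, so $\delta=u\,\varphi(x)$ for some $u\in\Lambda^\times$. On the other hand, $\lambda_v$ vanishes on $V$. Expanding the determinant that defines $\varepsilon'(b\wedge\widetilde x)$ along the column of $v$, we obtain
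\[ u\,\varphi(x)\,\varepsilon'(b')=\varepsilon'(b\wedge\widetilde x)=\pm\varphi(x)\,\varepsilon(b). \]
After canceling $\varphi(x)$, we see that $\varepsilon(b)$ and $\varepsilon'(b')$ generate the same $R_H$-module.
\end{proof}

With both reductions established, Theorem~\ref{t:main} follows from Theorem~\ref{t:p}.

\end{document}
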